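\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prte}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vmax}{\varphi_{\max}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Eigenvalue-free adaptive estimation of stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the conditional distribution of a stationary Gaussian field from $n\ge1$ observations on a $p\times p$ torus. Verzelen (2010) proved an oracle inequality for neighborhood selection in which both the penalty and the risk bound depend on the extreme eigenvalues of the unknown covariance. We construct a data-driven estimator whose risk is at most a universal constant times the best trade-off between the bias of a neighborhood $m$ and $\sigma^2(d_m+1)/(np^2)$, where $d_m$ is the dimension of $m$ and $\sigma^2$ the conditional variance. The covariance is only assumed to be nonsingular. For $n\ge4$ all disc-shaped neighborhoods compete. For $n\le3$ those covering at most a fixed fraction of the torus compete, and we show that no estimator can compete with all of them. Matching minimax lower bounds are given for the prediction loss and the Frobenius loss.
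\end{abstract}

\section{Introduction}

The distribution of a stationary Gaussian field is determined by the regression of one site on all the others. A Gaussian Markov random field (GMRF) is a field for which this regression only involves a neighborhood of the site. When the field is not known to be Markov, one can fit GMRFs with growing neighborhoods and let the data decide among them.

Verzelen \cite{V} gave the first nonasymptotic analysis of this strategy, through a penalized version of Besag's pseudolikelihood \cite{Besag}. His procedure needs bounds on the spectrum of the covariance, and its guarantee deteriorates as the field approaches criticality. He left open whether one can adapt to the extreme eigenvalues. The companion paper \cite{V2} calibrates the penalty by the slope heuristics, but proves no risk bound for the calibrated procedure. We know of no later improvement of the inequality of \cite{V}.

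Related questions have been studied in other settings. For time series, the sharp oracle inequalities of Jirak and K\"ostenberger \cite{JK}, which extend Shibata's work \cite{Shibata}, assume weak dependence and a spectral density bounded away from zero. Toeplitz precision matrices with smooth spectral densities are estimated in \cite{KK}, and discrete fields are treated in \cite{LT}. Gaussian graphical models can be learned without condition number bounds \cite{MVL,KKMM}, but these results use many independent replications. In spatial statistics one typically has a single one.

\subsection{Conditional regression}

Let $\Lambda=(\mathbb Z/p\mathbb Z)^2$ with $p\ge2$. We observe $n$ independent copies $X_1,\dots,X_n$ of a centered stationary Gaussian field $X$ on $\Lambda$ with nonsingular covariance $\Sigma$. Write
\[
X[0]=\sum_{k\ne0}\theta[k]X[k]+\epsilon ,
\]
where $\epsilon$ has variance $\sigma^2$ and is independent of $(X[k])_{k\neq0}$. The array $\theta$ lies in the space $\Theta$ of even arrays vanishing at $0$. If $C(\theta)$ denotes convolution by $\theta$, then $\Sigma=\sigma^2(I-C(\theta))^{-1}$. The parameter set is $\Theta^+=\{\theta\in\Theta: I-C(\theta)\text{ is positive definite}\}$, and $\sigma^2$ is unknown. As in \cite{V}, the loss is the excess kriging error
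\[
l(\theta',\theta)=p^{-2}\,\mathrm{tr}\big[C(\theta'-\theta)\,\Sigma\, C(\theta'-\theta)\big].
\]

\subsection{Model selection}

Let $\cM_1$ be the collection of the punctured discs $\{k\ne0:|k|_t\le r\}$, where $|\cdot|_t$ is the toroidal Euclidean norm. We order it as $\emptyset=m_0\subset m_1\subset\cdots$. The arrays of $\Theta$ supported in $m$ form a space $\Theta_m$ of dimension $d_m$, and $\Theta^+_m=\Theta_m\cap\Theta^+$. Let $\theta_m$ minimize $l(\cdot,\theta)$ over $\Theta_m$. Then $\sigma^2+l(\theta_m,\theta)$ is the variance of $X[0]$ given $(X[k])_{k\in m}$.

Verzelen fixes $\rho_1\geq2$ and works in the closure of $\Theta^+_{m,\rho_1}=\{\theta'\in\Theta_m^+:\vmax(I-C(\theta'))<\rho_1\}$, where $\vmax$ is the largest eigenvalue. Let $\theta_{m,\rho_1}$ be the projection of $\theta$ on this closure, and $\wh\theta_{m,\rho_1}$ the conditional least squares (CLS) estimator in it. With a penalty equal to a large multiple of $\rho_1^2\vmax(\Sigma)d_m/(np^2)$, Theorem 3.1 of \cite{V} states that the selected estimator satisfies
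\begin{equation}\label{old}
\E\, l(\wh\theta_{\wh m,\rho_1},\theta)\le L\min_{m\in\cM_1}\Big[l(\theta_{m,\rho_1},\theta)+\rho_1^2\,\vmax(\Sigma)\frac{d_m+1}{np^2}\Big].
\end{equation}

\subsection{Risk bounds and adaptation}

The natural goal is an estimator that uses no knowledge of $\Sigma$ and satisfies, for all $\theta\in\Theta^+$,
\begin{equation}\label{goal}
\E\, l(\wt\theta,\theta)\le L\min_{m\in\cM_1}\Big[l(\theta_m,\theta)+\sigma^2\,\frac{d_m+1}{np^2}\Big]
\end{equation}
with a universal constant $L$. We show that \emph{this is possible if and only if $n\ge4$}. For $n\le3$, and in particular for a single observation, we prove (\ref{goal}) with the minimum taken over $d_m\le cp^2$, where $c>0$ is universal. In both cases the bound is never worse than (\ref{old}), up to a universal factor, and it can be smaller by an arbitrarily large factor.

The estimator is defined in Section \ref{s:proc} and the oracle inequality is stated in Section \ref{s:main}. Section \ref{s:comments} contains the impossibility results. One of them shows that for $n=1$ no choice of penalty can remove $\vmax(\Sigma)$ from (\ref{old}), so the estimator has to be changed. Minimax rates are derived in Section \ref{s:minimax} and discussed in Section \ref{s:disc}. The proofs are in Section \ref{s:proofs}.

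\subsection{Some notations}

The letter $L$ stands for numerical constants and $L_K$ for constants depending only on $K$. Put $N=p^2$ and $\av h=N^{-1}\sum_{\omega\in\Lambda}h(\omega)$. We identify $\theta$ with
\[
q(\omega)=1-\sum_k\theta[k]\cos(2\pi k\cdot\omega/p),
\]
whose values are the eigenvalues of $I-C(\theta)$. Thus $\Theta$ corresponds to the even functions of mean one, and $\Theta^+$ to the positive ones. The spectral density is $f=\sigma^2/q$, and
\begin{equation}\label{fourier}
l(\theta',\theta)=\av{(q'-q)^2f}=\av{q'^2f}-\sigma^2,\qquad \|\theta'-\theta\|_F^2=\av{(q'-q)^2}.
\end{equation}
We call the sets $\{\omega,-\omega\}$ \emph{pairs}, and say that $\omega$ is \emph{real} if $\omega=-\omega$. There are at most four real frequencies. The periodograms
\[
I_i(\omega)=N^{-1}\Big|\sum_kX_i[k]e^{-2\pi\mathrm i k\cdot\omega/p}\Big|^2
\]
are even, and their values are independent across replications and pairs. The ratio $I_i/f$ is $\chi^2_1$ at real frequencies and standard exponential elsewhere. With $\bar I=n^{-1}\sum_iI_i$, the CLS criterion of \cite{V} is $\av{q'^2\bar I}$.

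\section{Estimation procedure}\label{s:proc}

By (\ref{fourier}), a small error at a frequency where $f$ is huge is very costly. We therefore fit a pilot estimator of $1/f$ on part of the data, and use the rest to set it to zero at suspicious frequencies. The only tuning parameter is a numerical constant $K$.

Let $S_j$ be the space of even real functions on $\Lambda$ with Fourier coefficients supported in $\{|k|_t\le2^j\}$. Put
\[
\tau_j=\frac{4^j}{nN},\qquad \cJ=\{j\ge0:\ 2^j<2p,\ 2K\tau_j\le1\}.
\]
If $\cJ$ is empty, we take $\wt\theta=0$ when $n\le3$, and we take the pilot $a$ below equal to $0$ when $n\ge4$.

\subsection{Folds}

A fold is a symmetric set $B\subset\Lambda$ together with a training periodogram $J$. All folds share a test periodogram $Y$.
\begin{itemize}
\item If $n\ge4$, there is one fold, $B=\Lambda$, with $J=(n-2)^{-1}\sum_{i\ge3}I_i$. We put $Y=(I_1+I_2)/2$ at real frequencies and $Y=I_1$ elsewhere.
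\item If $n\le3$, we put $Y=I_1$. For $e\in\{0,1\}$, let $C_e$ be the set of non-real frequencies such that $\omega_1\wedge(p-\omega_1)$ has parity $e$. Tossing one fair coin per pair, we split each $C_e$ into two sets. This gives four folds. For a fold $B\subset C_e$, we put $J=0$ on $B$, $J=2Y$ on $C_e\setminus B$, and $J=Y$ elsewhere.
\end{itemize}
In both cases, given the coins, $Y/f$ is standard exponential on $B$ and independent of $J$.

\subsection{Model selection and thresholding}

Fix a fold. Let $\wh u_j$ maximize $G(u)=\av{2u-u^2J}$ over $S_j$, and let $G_j=G(\wh u_j)$. We set
\begin{equation}\label{select}
\wh\jmath\in\arg\max_{j\in\cJ}\,(1-K\tau_j)G_j,\qquad a=\max(\wh u_{\wh\jmath},0).
\end{equation}
The contrast $G$ is that of score matching \cite{Hyv}. The function $\wh u_j/\av{\wh u_j}$ is the unconstrained CLS estimator computed from $J$, and $1/G_j$ is its residual variance. Thus (\ref{select}) is a multiplicative penalization in the style of Akaike's FPE \cite{Akaike} and of \cite{BGH}.

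If $a$ is close to $1/f$, then $aY$ is roughly standard exponential on $B$. We discard the frequencies that lie in a tail much heavier than this allows:
\begin{equation}\label{sieve}
M(z)=\av{a\1_B\1\{aY\ge z\}},\qquad \wt u=a\,\1_B\,\1\big\{M(aY)\le16\,n\av a\,e^{-aY/40}\big\}.
\end{equation}
This rule is inspired by false discovery rate thresholding \cite{ABDJ,DJ}.

\subsection{Normalization}

To obtain a function of mean one without dividing by a small number, we use a fallback $t\ge0$ and a scale statistic $\Xi$. If $n\ge4$, we take $t=1/\bar I$ and $\Xi=1/\av t$.

If $n\le3$, let $A=100$, $k_*=\lceil\log_2N\rceil$ and $\Lambda'=\{\omega:\omega_2\ne-\omega_2\}$. For $\omega\in\Lambda'$, consider the windows $\Lambda_i(\omega)=\{\omega+(h,0):|h|\le i\}$. Let $Y_{r,i}(\omega)$ be the $r$-th smallest value of $Y$ on $\Lambda_i(\omega)$. For $1\le k\le k_*$, define
\begin{equation}\label{mu}
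\mu_k(\omega)=\min_{k\le i\le k_*}\frac{A^i}{Y_{i-k+1,i}(\omega)}\quad\text{on }\Lambda',\qquad\mu_k=0\quad\text{elsewhere.}
\end{equation}
Each couple $(k,\omega')$ with $\omega'\in\Lambda'$ \emph{deposits} the amount $A^{-2k}\mu_k(\omega')$ at the point of $\Lambda_k(\omega')$ where $Y$ is smallest. Let $t(\omega)$ be the total amount deposited at $\omega$, and let $\Xi=1/\av{\mu_1}$. Changing one value of $Y$ shifts the index $k$ by at most one, a device reminiscent of smooth sensitivity \cite{NRS}.

In both cases put $\bar t=t/\av t$. A fold is \emph{accepted} if
\begin{equation}\label{accept}
K\av{\wt u}\ge\max(\av a,1/\Xi).
\end{equation}
Let $v$ be equal to $\wt u$ on each accepted fold, to $\bar t/\Xi$ on each rejected fold, and to $0$ outside the folds. The estimator $\wt\theta$ is the element of $\overline{\Theta^+}$ associated with
\[
\wt q=v/\av v .
\]
Computing it only involves Fourier transforms, linear least squares and sorting.

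\section{Main result}\label{s:main}

\begin{thrm}\label{main}
There is a numerical constant $K_0$ such that the following holds for all $K\ge K_0$, $n\ge1$ and $p\ge2$. Let
\[
\cM=\cM_1\ \text{ if } n\ge4,\qquad \cM=\{m\in\cM_1:\ d_m\le p^2/(64K)\}\ \text{ if }n\le3 .
\]
For every $\theta\in\Theta^+$ and every $\sigma^2>0$,
\begin{equation}\label{oracle}
\E\, l(\wt\theta,\theta)\le L_K\min_{m\in\cM}\Big[l(\theta_m,\theta)+\sigma^2\,\frac{d_m+1}{np^2}\Big].
\end{equation}
\end{thrm}

\noindent{\bf Remark 1.} Take $K=K_0$. The right-hand side of (\ref{oracle}) is at most a universal multiple of that of (\ref{old}), whatever $n$, $p$, $\theta$ and $\rho_1$. Indeed, $l(\theta_m,\theta)\le l(\theta_{m,\rho_1},\theta)$ and $\sigma^2\le\vmax(\Sigma)$. Moreover, a model outside $\cM$ contributes at least $\vmax(\Sigma)/(192K)$ to the minimum in (\ref{old}), while the empty model contributes at most $\vmax(\Sigma)$ to that in (\ref{oracle}).

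\medskip\noindent{\bf Remark 2.} The gain is unbounded even in the simplest model. For the isotropic four-neighbor GMRF with coefficient $\alpha\in(0,1/4)$, the variance term of (\ref{old}) is of order $\sigma^2/[(1-4\alpha)np^2]$. That of (\ref{oracle}) is of order $\sigma^2/(np^2)$ uniformly in $\alpha$.

\medskip\noindent{\bf Remark 3.} The loss is convex. Averaging $\wt\theta$ over the coins thus gives a nonrandomized estimator satisfying (\ref{oracle}). If $X$ is isotropic, averaging over the symmetries of the square gives an isotropic one. As $d_m$ is at most four times the dimension of the isotropic model, this covers the isotropic version of (\ref{old}).

\medskip
By (\ref{fourier}), $\|\theta'-\theta\|_F^2\le(\max q)\,l(\theta',\theta)/\sigma^2$. This yields a Frobenius bound free of $\vmax(\Sigma)$.

\begin{cor}\label{frob}
Under the assumptions of Theorem \ref{main},
\[
\E\|\wt\theta-\theta\|_F^2\le L_K\,\vmax\big(I-C(\theta)\big)\min_{m\in\cM}\Big[\frac{l(\theta_m,\theta)}{\sigma^2}+\frac{d_m+1}{np^2}\Big].
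\]
\end{cor}

\section{Comments on the assumptions}\label{s:comments}

The only restriction in Theorem \ref{main} concerns the size of the models when $n\le3$. It cannot be dropped.

\begin{prte}\label{nle3}
Let $n\le3$. If an estimator satisfies (\ref{goal}) for all $\theta\in\Theta^+$ and $\sigma^2>0$, with a constant $C\ge1$ in place of $L$, then $C\ge L^{-1}p^{2(4-n)/(n+2)}$.
\end{prte}

Our estimator is not a CLS estimator, and its support need not be a small disc. Both features are forced by the problem.

\begin{prte}\label{cls}
Let $n=1$, $\sigma^2=1$ and $p\ge3$.
\begin{enumerate}
\item[(i)] Even the best CLS estimator has unbounded risk on the four-neighbor model:
\[
\sup_{\theta\in\Theta^+_{m_1}}\E\Big[\inf_{m\in\cM_1,\ \rho_1\ge2}l(\wh\theta_{m,\rho_1},\theta)\Big]=\infty .
\]
\item[(ii)] If $p$ is even, every estimator with values in $\Theta_{m_1}$ has unbounded risk on $\Theta^+_{m_1}$.
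\end{enumerate}
\end{prte}

A similar need for estimators outside the model was observed in distribution-free linear regression \cite{MVZ}.

\section{Minimax rates}\label{s:minimax}

The lower bounds of this section hold even if $\sigma^2$ is known.

\subsection{Adapting to the neighborhood and to the spectrum}

\begin{prte}\label{sparse}
For all $n$ and $p$, every nonempty $m\in\cM_1$ and every $\rho\ge2$,
\[
\inf_{\wh\theta}\sup_{\theta\in\Theta^+_{m,\rho}}\E\, l(\wh\theta,\theta)\ge\frac{\sigma^2d_m}{Lnp^2},\qquad
\inf_{\wh\theta}\sup_{\theta\in\Theta^+_{m,\rho}}\E\|\wh\theta-\theta\|_F^2\ge\frac{(\rho\wedge d_m)\,d_m}{Lnp^2}.
\]
If $m\in\cM$, then $\wt\theta$ attains both rates up to a factor $L_K$, for all $\rho\in[2,\infty]$ simultaneously.
\end{prte}

The first lower bound is Proposition 6.2 of \cite{V} without the condition $d_m\le p\sqrt n$. The adaptation results of \cite{V} hold on classes where both extreme eigenvalues are bounded, with constants depending on these bounds. Here the whole set $\Theta_m^+$ is allowed.

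\subsection{Adapting to the decay of the bias}

Given a nonincreasing positive sequence $\alpha=(\alpha_i)_{i\ge1}$, the pseudo-ellipsoid $\mathrm{Ell}(\alpha)$ of \cite{V} is the set of $\theta\in\Theta^+$ such that
\[
\sum_{i\ge1}\alpha_i^{-2}\big[l(\theta_{m_{i-1}},\theta)-l(\theta_{m_i},\theta)\big]\le1 .
\]
Put $r(\alpha)=\max_{i\geq1}\big(\alpha_i^2\wedge\sigma^2d_{m_i}/(np^2)\big)$.

\begin{prte}\label{ell}
The minimax risk over $\mathrm{Ell}(\alpha)$ for the loss $l$ is at least $r(\alpha)/L$. Assume that $\alpha_1^2\ge\sigma^2/(np^2)$ and, if $n\le3$, that $r(\alpha)\le\sigma^2/(192K)$. Then $\E\,l(\wt\theta,\theta)\le L_Kr(\alpha)$ for all $\theta\in\mathrm{Ell}(\alpha)$.
\end{prte}

Neither diagonal dominance nor an eigenvalue bound is needed. The sequences $\alpha_i=\sigma d_{m_i}^{-s}$ are covered for every $s>0$, whereas \cite{V} requires $s\ge1/2$.

\section{Discussion}\label{s:disc}

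Up to a universal constant, estimating the kriging predictor of a nearly critical GMRF is no harder than doing so near white noise, and ignorance of the neighborhood costs nothing. We have not tried to optimize the constants. The value of $K_0$ given by the proof is too large for practical use, and we do not obtain a leading constant close to one as in \cite{JK}. Like \cite{V}, we rely on the torus, here through the independence of the periodogram ordinates. A window of a field on $\mathbb Z^2$ would require other arguments.

\section{Proofs}\label{s:proofs}

\subsection{Preliminaries}

The procedure is scale invariant, so we take $\sigma^2=1$ and $f=1/q$ in the proof of Theorem \ref{main}. We assume until Section \ref{s:end} that $\cJ\neq\emptyset$. The constant $K_0$ is taken large enough at finitely many places. The constants $L$ never depend on $K$. We write $\|\cdot\|_k$ for the norm of $L^k(\P)$, which is only used with $k\le48$.

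\paragraph{The oracle.} Let $(j^*,u_*)$ minimize $\av{(u-q)^2f}+\tau_j$ over $j\in\cJ$ and $u\in S_j$. Put
\[
b=\av{(u_*-q)^2f},\qquad\tau_*=\tau_{j^*},\qquad R=b+\tau_* .
\]
Comparing with $u=0$ gives $b\le1$, so that $R\le2$.

For $m\in\cM_1$, let $q_m$ be the function associated with $\theta_m$, and write $b_m=l(\theta_m,\theta)$. Let $r$ be the largest norm of a point of $m\cup\{0\}$, and $j(m)$ the least $j\geq0$ with $2^j\ge r$. Then $q_m\in S_{j(m)}$. The disc contains $\{0,\dots,\lfloor r/\sqrt2\rfloor\}^2$, so $2d_m+1\ge r^2/2$ and $4^{j(m)}\le16(d_m+1)$. If $j(m)\notin\cJ$, then $\tau_{j(m)}>1/(2K)$. Hence in all cases
\begin{equation}\label{Rm}
R\le L_K\big[b_m+(d_m+1)/(nN)\big].
\end{equation}
Note also that $j(m)\in\cJ$ when $n\le3$ and $m\in\cM$.

By Cauchy--Schwarz, $\av{|u_*-q|}\le\sqrt b$. The Fourier coefficients of $u_*$ are thus bounded by $2$, and $|u_*|\le18\cdot4^{j^*}$. Where $q>36\cdot4^{j^*}$ we have $(u_*-q)^2f\ge q/4$. Therefore
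\begin{equation}\label{split}
q=q^\flat+q^\sharp,\qquad0\le q^\flat\le36\cdot4^{j^*},\qquad q^\sharp\ge0,\qquad\av{q^\sharp}\le4b .
\end{equation}
In particular, $\max q/N\le36nR$.

\paragraph{Moments.} Call a family of random variables \emph{locally dependent} if each of them is a function of the data and coins attached to some set of pairs, and each of these sets meets at most $L$ others. Such a family splits into $L+1$ subfamilies of independent variables. If the variables $Z_i$ are centered, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{MZ}
\Big\|\sum_i Z_i\Big\|_k\le L\Big(\sum_i\|Z_i\|_k^2\Big)^{1/2},\qquad k\ge2 .
\end{equation}
Let $(\zeta(\omega))_\omega$ be centered and locally dependent, with $\|\zeta(\omega)\|_8\le Ln^{-1/2}$. Applying (\ref{MZ}) to $q^\flat$ and the triangle inequality to $q^\sharp$, we get
\begin{equation}\label{star}
\|\av{q\zeta}\|_8\le L\sqrt R,\qquad\text{hence}\qquad\P(|\av{q\zeta}|>x)\le LR^4x^{-8}.
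\end{equation}

Fix a fold and put $\eta=qJ$ and $\|g\|_J^2=\av{g^2J}$. The variables $\eta(\omega)$ are independent across pairs and satisfy
\begin{equation}\label{eta}
\E\eta=1,\qquad\|\eta-1\|_k\le Ln^{-1/2},\qquad\log\E e^{-y\eta}\le-y+6y^2/n\quad(y\ge0).
\end{equation}
Indeed, $\eta$ is distributed as $\chi^2_\nu/\nu$ with $\nu\ge n/2$ when $n\ge4$, and $\E\eta^2\le4$ when $n\le3$.

\subsection{Local structure of the models}

Fix $j\in\cJ$. Put $\ell=p2^{-j}=(n\tau_j)^{-1/2}$ and $s=\max(1,\lfloor\varepsilon\ell\rfloor)$, where $\varepsilon\le1/3$ is the numerical constant chosen in the next proof. Then $\varepsilon\ell/2\le s\le2\ell$. Cut $\mathbb Z/p\mathbb Z$ into arcs with between $s$ and $2s-1$ points. The products of two arcs are called \emph{cells}. They are indexed by a discrete torus, so a cell $c$ has shifts $c+h$. We have
\begin{equation}\label{size}
s^2\le|c|\le4s^2,\qquad\varepsilon^2/4\le n|c|\tau_j\le16 .
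\end{equation}
Thus $n|c|$ is as large as we wish when $K_0$ is large. If $n\le3$, so are $s$, $\ell$ and $p$. In that case each parity of $\omega_1\wedge(p-\omega_1)$ occupies at least a fifth of every cell, and each of $C_0$, $C_1$, $\Lambda'$ contains at least a tenth of every cell.

Let $\cF$ be the class of real functions $F(x)=\sum_{\nu\in\mathbb Z^2}F_\nu e^{2\pi\mathrm i\nu\cdot x/(4s)}$ with $|F_\nu|\le(1+|\nu|)^{-6}$. It is uniformly bounded by $L$. Dropping the terms with $|\nu|>L\delta^{-1/4}$ and discretizing the others shows that, for $\delta\le1$, it has a uniform $\delta$-net of log-cardinality at most $L\delta^{-2/3}$.

We view $g\in S_j$ as a $p$-periodic trigonometric polynomial on $\mathbb R^2$. The next lemma is a version of the classical maximal inequality of Peetre \cite{Peetre}.

\begin{lemma}\label{cells}
There is a probability $\kappa$ on the shifts such that, for all $g\in S_j$, the numbers $g_c=\sum_h\kappa(h)\min_{c+h}|g|$ have the following properties.
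\begin{enumerate}
\item[(i)] On each cell $c$, $g=Lg_cF$ for some $F\in\cF$.
\item[(ii)] If $s\ge2$, then $|\partial_1^ig(x+y)|\le L(L/\ell)^i(1+|y|/\ell)^3g_c$ for all $x\in c$, $y\in\mathbb R^2$ and $i\ge0$.
\item[(iii)] If $E$ contains at least a tenth of every cell, then $L^{-1}\av{|g|}\le N^{-1}\sum_c|c|g_c\le40\av{|g|\1_E}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (iii) follows from (i) and (\ref{size}). If $s=1$, take $\kappa=\delta_0$ and $F=\pm1$. Assume now that $s\ge2$, so that $s\le\varepsilon\ell$. Define
\[
g^*(x)=\sup_{y\in\mathbb R^2}|g(y)|(1+|x-y|/\ell)^{-3},
\]
which satisfies $g^*(y)\le(1+|x-y|/\ell)^3g^*(x)$. Let $\psi$ be a Schwartz function whose Fourier transform equals $1$ on the unit disc. Then $g=g*\ell^{-2}\psi(\cdot/\ell)$. Differentiating gives $|\nabla g|\le Lg^*/\ell$. By iteration, $(\partial^\beta g)^*\le(L/\ell)^{|\beta|}g^*$ for every multi-index $\beta$.

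The cells lift to a tiling of the plane by rectangles of diameter at most $3\varepsilon\ell$. If $y$ is in a rectangle lying over the cell $c'$, the mean value theorem gives $|g(y)|\le\min_{c'}|g|+L\varepsilon g^*(y)$. Choose $\varepsilon$ so that $L\varepsilon\le1/2$. Multiply by $(1+|x-y|/\ell)^{-3}$, take the supremum over $y$, and absorb the last term. If $x\in c$ and $c'=c+h$, then $|x-y|\ge s(|h|-1)$, where $|h|$ is the toroidal sup norm. We obtain
\[
g^*(x)\le L\sum_h(1+|h|)^{-3}\min_{c+h}|g|\le Lg_c,\qquad\text{with }\kappa(h)\propto(1+|h|)^{-3}.
\]
This proves (ii). For (i), let $x_c$ be the lower corner of $c$. Let $\chi$ be smooth, equal to $1$ on $[0,2]^2$ and supported in $(-1,3)^2$. The $4s$-periodization of $g(x)\chi((x-x_c)/s)$ agrees with $g$ on $c$. Its derivatives of order $i\le6$ are bounded by $Ls^{-i}g_c$, which gives the required decay of its Fourier coefficients.
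\end{proof}

\subsection{Risk of the pilot estimator}

We measure the error of the pilot with the Huber-type loss
\[
H_T(g)=\min(g^2f,\,T|g|),\qquad T\ge1 .
\]
It satisfies $H_T(g+g')\le4H_T(g)+4H_T(g')$. Put $T_j=\tau_j^{-1/10}$.

\begin{lemma}\label{unif}
There are nonnegative random variables $(W_j)_{j\in\cJ}$ such that, for all $g\in S_j$,
\[
|\av{(\eta-1)g}|\le\sqrt{\tau_jW_j}\,\|g\|_J,\qquad\av{H_{T_j}(g)}\le2\|g\|_J^2+\sqrt{\tau_jW_j}\,\|g\|_J .
\]
Moreover, $\|(W_j-L_0)_+\|_4\le L(8^{j^*-j}+b)$ for $j\ge j^*$, where $L_0$ is a numerical constant.
\end{lemma}

In particular, $\|\cdot\|_J$ is almost surely a norm on $S_j$, so $\wh u_j$ is well defined.

\begin{proof}
Write $\tau=\tau_j$ and $T=T_j$. We first control three variables attached to a cell $c$.

\emph{Step 1.} Let $U_c=\sup_{F\in\cF}|c|^{-1}|\sum_c(\eta-1)F|$. Expand $F$ and apply (\ref{MZ}), (\ref{eta}) and (\ref{size}) to each exponential. This gives $\|U_c\|_{48}\le L\sqrt\tau$.

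\emph{Step 2.} Let $V_c=\sup|c|^{-1}\sum_c(1-2\eta)\phi$, the supremum being over the functions $\phi=\min(\lambda F^2f,|F|)$ with $\lambda\ge0$ and $F\in\cF$. Such a $\phi$ takes values in $[0,L]$, is $2$-Lipschitz in $F$, and is nondecreasing in $\lambda$. For fixed $F$, rounding $\phi$ down to multiples of $\delta$ therefore yields at most $1+L|c|/\delta$ distinct vectors as $\lambda$ varies. So the class has a $3\delta$-net in $[0,L]^c$ of log-cardinality at most $L\delta^{-2/3}+\log(L|c|/\delta)$.

For a fixed element $\phi$ of the net, group the sum by pairs. The last bound in (\ref{eta}) gives $\E\exp\{L^{-1}n\sum_c(1-2\eta)\phi\}\le1$. Hence
\[
\P\Big(|c|^{-1}\sum_c(1-2\eta)\phi>y\Big)\le e^{-y/(L\tau)} .
\]
A union bound with $\delta=\tau^{3/5}$ yields
\[
\|V_c\|_{48}\le L\delta+L\tau\big[\delta^{-2/3}+\log(L|c|/\delta)\big]\le L\tau^{3/5}.
\]
Consequently, $D_c=(U_c+TV_c)/\sqrt\tau$ satisfies $\|D_c\|_{48}\le L$.

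\emph{Step 3.} Let $\varrho_c=|c|/\sum_cJ$, and let $\bar q_c$ be the mean of $q$ on $c$. On at least a fifth of $c$, $\eta$ is distributed as $\chi^2_\nu/\nu$ with $n/3\le\nu\le2n$. On less than a tenth of $c$, $q>10\bar q_c$. Discard the latter points and keep at most one point per pair. This gives $\sum_cJ\ge\chi^2_{\nu'}/(20n\bar q_c)$ for a chi-square variable with $\nu'\ge n|c|/60$ degrees of freedom. Since $\|1/\chi^2_{\nu'}\|_{24}\le1/(\nu'-48)$ and $n|c|$ is large, we get $\|\varrho_c\|_{24}\le L\bar q_c$.

\emph{Step 4.} By Lemma \ref{cells}(i), $H_T(g)=LTg_c\phi$ on $c$, with $\phi$ as in Step 2. Since $\eta H_T(g)\le g^2J$, both $|\av{(\eta-1)g}|$ and $\av{H_T(g)}-2\|g\|_J^2$ are at most
\[
L\sqrt\tau\sum_c\frac{|c|}Ng_cD_c\le L\sqrt\tau\sum_h\kappa(h)\sum_c\frac{|c|}N\,D_{c-h}\min_c|g| .
\]
Now $\min_cg^2\le\varrho_c|c|^{-1}\sum_cg^2J$. By Cauchy--Schwarz, the two inequalities of the lemma hold with
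\[
W_j=L\sum_h\kappa(h)\sum_c\av{q\1_c}Z_{c,h},\qquad Z_{c,h}=\varrho_cD_{c-h}^2/\bar q_c,\qquad\|Z_{c,h}\|_{12}\le L .
\]
For fixed $h$, the family $(Z_{c,h})_c$ is locally dependent, because $-c$ meets at most nine cells. By (\ref{split}), $\av{q^\flat\1_c}\le L4^{j^*-j}$, and these numbers sum to at most one. Splitting $q$ and centering the part that comes from $q^\flat$, we get from (\ref{MZ})
\[
W_j\le L+|W^\flat|+W^\sharp,\qquad\|W^\flat\|_{12}\le L2^{j^*-j},\qquad\|W^\sharp\|_{12}\le Lb .
\]
The bound $|W^\flat|\le1+|W^\flat|^3$ completes the proof.
\end{proof}

\begin{prte}\label{pilot}
Let $i=\max(\wh\jmath,j^*)$, $T=T_i$ and $\cE=\av{H_T(a-q)}+\tau_i$. Then $\|\cE\|_4\le L_KR$.
\end{prte}

\begin{proof}
Put $\wh u=\wh u_{\wh\jmath}$, $g=\wh u-u_*\in S_i$, $G_*=G_{j^*}$, and
\[
\beta=\|u_*-q\|_J^2,\qquad Z=\sum_{j\in\cJ,\,j\ge j^*}\tau_j(W_j-L_0)_+ .
\]
Then $\|\beta\|_8\le Lb$, and $\|Z\|_4\le LR$ by Lemma \ref{unif}. For every function $u$,
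\begin{equation}\label{expand}
G(u)=1-\av{q(\eta-1)}-2\av{(u-q)(\eta-1)}-\|u-q\|_J^2 .
\end{equation}
By (\ref{select}), $G(u_*)-G_{\wh\jmath}\le G_*-G_{\wh\jmath}\le K\tau_*G_*-K\tau_{\wh\jmath}G_{\wh\jmath}$. All the $G_j$ are nonnegative, and $G_{\wh\jmath}\ge G_*$ if $\wh\jmath>j^*$. So this difference is at most $2K\tau_*G_*-K\tau_iG_*$. Applying (\ref{expand}) to $\wh u$ and $u_*$, and then Lemma \ref{unif}, we get
\[
\|g\|_J^2\le2\|\wh u-q\|_J^2+2\beta\le4\beta+4\sqrt{\tau_iW_i}\,\|g\|_J+4K\tau_*G_*-2K\tau_iG_* .
\]
Use $4xy\le8x^2+y^2/2$ and $\tau_iW_i\le L_0\tau_i+Z$. If $K\ge17L_0+1$, we obtain
\begin{align}
\|g\|_J^2+\tau_iW_i+\tau_i&\le8\beta+17Z+8K\tau_*G_*+K\tau_i(1-4G_*)\nonumber\\
&\le8\beta+17Z+8K\tau_*G_*+\1\{G_*<1/4\}.\label{basic}
\end{align}
For $u\in S_{j^*}$, we have $\av u=\av{u\eta}-\av{u(\eta-1)}\le(\av{q\eta}^{1/2}+\sqrt{\tau_*W_{j^*}})\|u\|_J$. Hence $G_*\le2\av{q\eta}+2\tau_*W_{j^*}$ and $\|G_*\|_4\le L$.

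Next, (\ref{expand}), (\ref{star}) and $\av{|u_*-q|}\le\sqrt b$ give $\|G(u_*)-1\|_8\le L\sqrt R$. Since $G_*\ge G(u_*)$, it follows that $\P(G_*<1/4)\le LR^4$. The right-hand side of (\ref{basic}) therefore has $L^4$ norm at most $L_KR$.

Finally, $|a-q|\le|\wh u-q|$, so that
\[
\av{H_T(a-q)}\le4\av{H_T(g)}+4b\le12\|g\|_J^2+4\tau_iW_i+4b .\qedhere
\]
\end{proof}

We shall use three consequences of the definition of $\cE$:
\begin{equation}\label{conseq}
\av{|a-q|}\le\sqrt\cE+\cE,\qquad\av{a\1\{a>2q\}}\le2\cE,\qquad T\av{a\1_{\mathcal D}}\le2\cE,
\end{equation}
where $\mathcal D=\{a>(T+1)q\}$. Indeed, $H_T(a-q)$ equals $(a-q)^2f$ outside $\mathcal D$ and $T(a-q)$ on $\mathcal D$, and it is at least $a/2$ where $a>2q$.

\subsection{Effect of the thresholding}

Let $\omega\in B$. A superscript $(\omega,x)$ indicates that a quantity is recomputed after replacing $Y(\omega)=Y(-\omega)$ by $x$. When $n\ge4$, $\bar I$ is viewed as a function of $Y$ and of variables independent of $Y$. This replacement does not affect $J$, $a$, $T$ or $\mathcal D$ for the fold $B$. If $x\le Y(\omega)$, then $\Xi^{\omega,x}\le\Xi$.

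For a nonnegative random function $\Phi$ on $\Lambda$, put
\[
\cI(\Phi)=\frac1N\sum_{\omega\in B}\int_0^{Y(\omega)}\Phi^{\omega,x}(\omega)\,dx .
\]
Given everything else, $Y(\omega)$ is exponential with mean $f(\omega)$. Its density times $f(\omega)$ is thus its survival function, and
\begin{equation}\label{stein}
\E\av{\1_B\Phi f}=\E\,\cI(\Phi).
\end{equation}
This is an identity of Stein--Hudson type \cite{Hudson}. The unbounded weight $f$ has disappeared from its right-hand side.

Let $\Delta$ be the supremum of $M(z)$ over the $z\ge0$ such that $M(z)>16n\av ae^{-z/40}$, with $\Delta=0$ if there is none. Put
\[
\underline u=\av{q\1_B}-\sqrt\cE-\cE-\Delta .
\]

\begin{lemma}\label{thresh}
\begin{enumerate}
\item[(i)] $\|\Delta\|_4\le L_KR$.
\item[(ii)] $\av{\wt u}\ge\underline u$, and $\av{\wt u^{\omega,x}}\ge\underline u$ for all $\omega\in B$ and $x\le Y(\omega)$.
\item[(iii)] $\cI(\wt u^2)\le640n\av a$.
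\item[(iv)] $\E\big[\Xi^2\av{\1_B(\wt u-q)^2f}\big]\le L_KR\,\|\Xi\|_4^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\Upsilon=\av{qe^{qY/20}}$. Separating the points where $a>2q$ from the others, we get $M(z)\le2\cE+2\Upsilon e^{-z/40}$.

Suppose that $\cE\le1/8$ and $\Upsilon\le2n$. Then $\av a\ge1/2$ by (\ref{conseq}). Any $z$ entering the definition of $\Delta$ thus satisfies $M(z)\le2\cE+M(z)/2$, so $\Delta\le4\cE$. In all cases, $\Delta\le\av a\le2+2\cE$. Hence $\Delta\le18\cE+2\cdot\1\{\Upsilon>2n\}$.

The variables $e^{qY/20}$ have mean at most $1.1$ and bounded eighth moments. Applying (\ref{star}) to their centered versions divided by $n$, we get $\P(\Upsilon>2n)\le LR^4$. Proposition \ref{pilot} then gives (i).

(ii) If $z_0$ is the smallest value of $aY$ at a discarded point of $B$, then
\begin{equation}\label{discard}
\av{a\1_B-\wt u}\le M(z_0)\le\Delta .
\end{equation}
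Lowering $Y(\omega)$ can only lower $M$, and hence $\Delta$. So (ii) follows from (\ref{conseq}).

(iii) Let $x\le Y(\omega)$ and $z=a(\omega)x$. The points $\pm\omega$ are counted in $M(z)$ both before and after the replacement, so $M^{\omega,x}(z)=M(z)$. Therefore
\[
\int_0^{Y(\omega)}\wt u^{\omega,x}(\omega)^2\,dx=a(\omega)\int_0^{a(\omega)Y(\omega)}\1\{M(z)\le16n\av ae^{-z/40}\}\,dz .
\]
Let $E$ be a set determined by $J$, and let $z_1\ge0$. Summing over $\omega\in E\cap B$ and cutting the integral at $z_1$ gives
\begin{align}
\cI(\1_E\wt u^2)&\le z_1\av{a\1_E}+\int_{z_1}^\infty M(z)\1\{M(z)\le16n\av ae^{-z/40}\}\,dz\nonumber\\
&\le z_1\av{a\1_E}+640n\av ae^{-z_1/40}.\label{cost}
\end{align}
The choice $z_1=0$ proves (iii).

(iv) On $B$ we have the pointwise bound
\[
(\wt u-q)^2f\le4H_T(a-q)+2(a-\wt u)+\1_{\mathcal D}\wt u^2f .
\]
This is clear at a retained point. At a discarded point the left-hand side equals $q$, and either $q\le2a$ or $H_T(a-q)\ge q/4$. By (\ref{discard}), the first two terms contribute at most $4\cE+2\Delta$ to the average.

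For the third term, apply (\ref{cost}) with $E=\mathcal D$ and $z_1=T$. We have $n\le4/\tau_i=4T^{10}$, $\av a\le2+2\cE$ and $T^{-10}\le\min(1,\cE)$. Together with (\ref{conseq}), this gives $\cI(\1_{\mathcal D}\wt u^2)\le L\cE$. By (\ref{stein}) and the monotonicity of $\Xi$,
\[
\E\big[\Xi^2\av{\1_B\1_{\mathcal D}\wt u^2f}\big]\le\E\big[\Xi^2\cI(\1_{\mathcal D}\wt u^2)\big]\le L\,\E[\Xi^2\cE].
\]
We conclude by Cauchy--Schwarz.
\end{proof}

\subsection{The fallback for $n\le3$}

Since $p$ is large, we have $k_*\ge10$ and $2k_*+1\le p$. A window lies in one row of $\Lambda'$ and so contains at most one point of each pair. Changing $Y(\pm\omega)$ thus moves the order statistics of a window by at most one rank. By (\ref{mu}), for $x\le Y(\omega)$ and $k<k_*$,
\begin{equation}\label{shift}
\mu_k\le\mu_k^{\omega,x}\le\mu_{k+1}.
\end{equation}

\begin{lemma}\label{fallback}
\begin{enumerate}
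\item[(i)] For every fold, $\cI(\bar t^{\,2})\le L\,\Xi$.
\item[(ii)] For all $j\in\cJ$ and $u\in S_j$, $\av{|u|}^2\,\Xi\le L\av{u^2Y}$.
\item[(iii)] $\P(\av{\mu_2}>L_1)\le LR^4$ for a numerical constant $L_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\av t=\sum_kA^{-2k}\av{\mu_k}$. Hence $\av{t^{\omega,x}}\ge\av t\ge A^{-2}/\Xi$ for $x\le Y(\omega)$. Let $y_{k,\omega'}(x)$ be the amount that $(k,\omega')$ deposits at $\omega$ after the replacement, divided by $\av{t^{\omega,x}}$. It vanishes unless $\omega'\in\Lambda_k(\omega)$. By Cauchy--Schwarz,
\[
\bar t^{\,\omega,x}(\omega)^2\le\sum_k2^k(2k+1)\sum_{\omega'\in\Lambda_k(\omega)}y_{k,\omega'}(x)^2 .
\]
If the deposit is nonzero, then $x$ is the minimum over $\Lambda_k(\omega')$, so $\mu_k^{\omega,x}(\omega')\le A^k/x$. With (\ref{shift}), this gives
\[
y_{k,\omega'}(x)\le\frac1{\av t}\min\Big(A^{-2k}\mu_{k+1}(\omega'),\frac{A^{-k}}x\Big)\ \ (k<k_*),\qquad y_{k_*,\omega'}(x)\le\min\Big(N,\frac{A^{-k_*}}{x\av t}\Big).
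\]
Since $\int_0^\infty\min(\alpha,\beta/x)^2dx=2\alpha\beta$, we get
\[
\cI(\bar t^{\,2})\le\frac1{\av t^2}\sum_{k<k_*}2^{k+1}(2k+1)^2A^{-3k}\av{\mu_{k+1}}+\frac{2^{k_*+1}(2k_*+1)^2NA^{-k_*}}{\av t}.
\]
The sum is at most $L\sum_kA^{-2(k+1)}\av{\mu_{k+1}}\le L\av t$, and $N\le2^{k_*}$. Hence $\cI(\bar t^{\,2})\le L/\av t\le L\,\Xi$.

(ii) Let $\omega\in\Lambda'$, and let $i$ attain the minimum defining $\mu_1(\omega)$, so that $\mu_1(\omega)=A^i/Y_{i,i}(\omega)$. The window $\Lambda_i(\omega)$ contains $i$ points other than $\omega$ at which $Y\ge Y_{i,i}(\omega)$. At these points $u^2\le A^{-i}\mu_1(\omega)E_i(\omega)$, where $E_i(\omega)=\sum_{\Lambda_i(\omega)}u^2Y$.

Interpolate $u$ along the row at these $i$ nodes by a polynomial of degree $i-1$. The nodes are distinct integers within distance $i$ of $\omega$. So the absolute values at $\omega$ of the Lagrange polynomials sum to at most
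\[
\sum_{r=1}^i\frac{i^{\,i-1}}{(r-1)!\,(i-r)!}\le(2e)^i\le6^i .
\]
The interpolation error is at most $(i^i/i!)\sup_{|h|\le i}|\partial_1^iu(\omega+(h,0))|$. Let $c$ be the cell of $\omega$ at scale $j$. Summing over the possible values of $i$ and using Lemma \ref{cells}(ii), we obtain for $\ell$ large
\[
|u(\omega)|\le\Big(\mu_1(\omega)\sum_{i\le k_*}(36/A)^iE_i(\omega)\Big)^{1/2}+\frac L\ell\,u_c .
\]
Put $\bar u=N^{-1}\sum_c|c|u_c$. Averaging over $\Lambda'$ and applying Lemma \ref{cells}(iii) gives
\[
\bar u\le L\big(\av{\mu_1}\av{u^2Y}\big)^{1/2}+L\bar u/\ell .
\]
The last term is absorbed because $\ell^2\ge2K/3$. Since $\av{|u|}\le L\bar u$, (ii) follows.

(iii) Let $\xi_{(9)}(\omega')$ be the ninth smallest value of $qY$ on $\Lambda_{10}(\omega')$. Then $\P(\xi_{(9)}\le x)\le Lx^9$, so $\|1/\xi_{(9)}\|_8\le L$. Taking $i=10$ in (\ref{mu}) gives $\mu_2(\omega')\le A^{10}\sum_{\Lambda_{10}(\omega')}q/\xi_{(9)}(\omega')$. Hence $\av{\mu_2}\le\av{q\zeta}$, where $\zeta$ is locally dependent and $\|\zeta(\omega)\|_8\le L$. Apply (\ref{star}) to $\zeta-\E\zeta$.
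\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:end}

We always have $\av v\ge1/(K\Xi)$. This follows from (\ref{accept}) if some fold is accepted, and from $v=\bar t/\Xi$ otherwise. Therefore
\begin{equation}\label{norm}
l(\wt\theta,\theta)=\frac{\av{(v-q)^2f}-(\av v-1)^2}{\av v^2}\le K^2\Xi^2\av{(v-q)^2f}.
\end{equation}

\paragraph{The case $n\le3$.} If $\cJ$ is empty, then $\cM=\{\emptyset\}$ and $\wt\theta=0=\theta_\emptyset$, so there is nothing to prove. Otherwise, fix $m\in\cM$.

We first prove a crude bound. On an accepted fold, $\av v^2\ge\av{\wt u}^2\ge\av a/(K^2\Xi)$. On a rejected fold, $\wt q\le K\bar t$. So on any fold
\[
\wt q^{\,2}\le K^2\,\Xi\,\wt u^2/\av a+K^2\bar t^{\,2},
\]
where the first term is omitted if $a=0$. This inequality also holds for modified data. Lemmas \ref{thresh}(iii) and \ref{fallback}(i) give $\cI(\wt q^{\,2})\le L_K\Xi$. Sum (\ref{stein}) over the four folds and apply Lemma \ref{fallback}(ii) to $q_m$:
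\[
\E\,l(\wt\theta,\theta)\le\E\av{\wt q^{\,2}f}\le L_K\E\,\Xi\le L_K\av{q_m^2f}=L_K(1+b_m).
\]
By (\ref{Rm}), this proves (\ref{oracle}) whenever $R$ exceeds a positive numerical constant.

We may thus assume that $b$ is smaller than any given numerical constant. Then $\av{|u_*|}\ge1/2$ and $\av{u_*^2f}\le4$, so Lemma \ref{fallback}(ii) gives $\|\Xi\|_4\le L$. Moreover, by Lemma \ref{cells}(iii),
\[
\av{q\1_{C_e}}\ge\av{|u_*|\1_{C_e}}-\sqrt b\ge c_1
\]
for a numerical constant $c_1\in(0,1]$.

For a fold $B\subset C_e$, let $\cA=\{K\underline u<\max(\av a,\av{\mu_2})\}$. By Lemma \ref{thresh}(ii) and (\ref{shift}), the event $\cA$ occurs as soon as $B$ is rejected, either for the actual data or after a replacement with $\omega\in B$ and $x\le Y(\omega)$. If $K\ge8(L_1+2)/c_1$, then $\cA$ does not occur when
\[
\av{q\1_B}\ge c_1/4,\qquad\sqrt\cE+\cE+\Delta\le c_1/8,\qquad\av{\mu_2}\le L_1 .
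\]
The first condition fails with probability at most $LR^4$, by (\ref{star}) applied to $\1_B-\1_{C_e}/2$. The other two are controlled by Proposition \ref{pilot} and Lemmas \ref{thresh}(i) and \ref{fallback}(iii). Hence $\P(\cA)\le L_KR^4$.

On a rejected fold, $\Xi^2(v-q)^2f\le\Xi^2q+\bar t^{\,2}f$. By (\ref{stein}) and Lemma \ref{fallback}(i),
\[
\E\big[\1\{B\text{ is rejected}\}\av{\1_B\bar t^{\,2}f}\big]\le\E\big[\1_\cA\,\cI(\bar t^{\,2})\big]\le L\,\E[\1_\cA\Xi].
\]
With Lemma \ref{thresh}(iv), we get
\[
\E\big[\Xi^2\av{\1_B(v-q)^2f}\big]\le L_KR+L\,\E[\1_\cA(\Xi+\Xi^2)]\le L_KR .
\]
The real frequencies, where $v=0$, contribute at most $4\,\E[\Xi^2]\max q/N\le LR$. So (\ref{norm}) gives $\E\,l(\wt\theta,\theta)\le L_KR$, and (\ref{Rm}) concludes.

\paragraph{The case $n\ge4$.} For a pair $o$, let $\pi_o=\av{q\1_o}$, and let $\xi_o$ be the value of $q\bar I$ on $o$. It is distributed as $\chi^2_{\nu_o}/\nu_o$, with $\nu_o=n\ge4$ if $o$ is real and $\nu_o=2n\ge8$ otherwise. We have $\av t=\sum_o\pi_o/\xi_o$. By Jensen's inequality, $\Xi\le\sum_o\pi_o\xi_o$, so $\|\Xi\|_{24}\le L$.

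By (\ref{norm}) and Lemma \ref{thresh}(iv), the event that the fold is accepted contributes at most $L_KR$ to the risk. If the fold is rejected, then $\wt q=\bar t$, and the loss is at most
\[
\av{\bar t^{\,2}f}=\sum_o\Phi_o,\qquad\Phi_o=\Xi^2\pi_o\xi_o^{-2}.
\]
Let $\Psi_o=\xi_o^{-1}$ if $o$ is real and $\Psi_o=\pi_o\xi_o^{-2}$ otherwise. Since $\Xi\le\xi_o/\pi_o$,
\begin{equation}\label{Phi}
\Phi_o\le1/\pi_o,\qquad\Phi_o\le(\Xi+\Xi^2)\Psi_o,\qquad\sum_o\|\Psi_o\|_{3/2}\le L .
\end{equation}
In particular, $\E\sum_o\Phi_o\le L$. This settles the case $\cJ=\emptyset$, in which the fold is always rejected and $nN<2K$.

By Lemma \ref{thresh}(ii), rejection implies one of the events
\[
\cA'=\{\sqrt\cE+\cE+\Delta>1/2\},\qquad\cA''=\{\av t>K/2\}.
\]
We have $\P(\cA')\le L_KR^4$. H\"older's inequality with exponents $4$, $12$ and $3/2$ gives $\E[\1_{\cA'}\sum_o\Phi_o]\le L_KR$.

To handle $\cA''$, let $\cA_o=\{\pi_o/\xi_o>K/32\}$. The bound $\P(\xi_o\le x)\le(ex)^{\nu_o/2}$ shows that $\P(\cA_o)\le(\pi_o/2)^{\nu_o/2}$ when $K\ge64e$. As $\nu_o\ge4$ and $\max_o\pi_o\le72nR$, we obtain
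\begin{equation}\label{four}
\sum_o\E[\1_{\cA_o}\Phi_o]\le\sum_o\P(\cA_o)/\pi_o\le5\cdot2^{-n/2}\max_o\pi_o\le LR .
\end{equation}
The non-real pairs contribute to $\av t$ a sum with mean at most $4/3$ and variance at most $L\max_o\pi_o/n\le LR$. Chebyshev's inequality and (\ref{four}) thus give $\P(\av t>K/4)\le LR$. On $\cA''\setminus\cA_o$, we have $\Xi\le1$ and $\av t-\pi_o/\xi_o>K/4$. The latter event is independent of $\xi_o$. By (\ref{Phi}),
\[
\sum_o\E[\1_{\cA''\setminus\cA_o}\Phi_o]\le2\,\P(\av t>K/4)\sum_o\E\Psi_o\le LR .
\]
Altogether $\E\,l(\wt\theta,\theta)\le L_KR$, and (\ref{Rm}) concludes. \qed

\subsection{Proofs of the impossibility results}

\begin{proof}[Proof of Proposition \ref{nle3}]
Let $\P_0$ correspond to $f\equiv1$. Let $\P_1$ correspond to the same spectral density, except that $f(0)=1/(16CN)$. Under $\P_0$, the empty model shows that the risk is at most $C/N$. Under $\P_1$, we have $\sigma^2=1/\av{1/f}\le1/(16C)$, and the full model shows that the risk is at most $C\sigma^2\le1/16$.

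Let $E=\{\wh q(0)\ge N/2\}$. Outside $E$, we have $\av{\wh q\,\1_{\omega\ne0}}\ge1/2$, so the loss under $\P_1$ is at least $1/4-\sigma^2\ge1/8$. Hence $\P_1(E)\ge1/2$. Since $d\P_1/d\P_0\le(16CN)^{n/2}$, we get $\P_0(E)\ge(16CN)^{-n/2}/2$. On $E$, the loss under $\P_0$ is at least $(N/2-1)^2/N\ge N/16$. Therefore $C/N\ge N(16CN)^{-n/2}/32$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cls}]
Write $x=2\pi\omega/p$ and consider $q_\delta=1-(1-\delta)(\cos x_1+\cos x_2)/2$, which corresponds to an element of $\Theta_{m_1}^+$. We have $q_\delta(0)=\delta$, and the other values of $q_\delta$ have positive limits as $\delta\to0$. The density of $X$ is thus $\sqrt\delta\,h_\delta$, where $h_\delta$ converges pointwise to a positive function. The risk of an estimator $\wh q$ is at least
\[
\frac1{N\sqrt\delta}\int(\wh q(0)-\delta)^2h_\delta .
\]
By Fatou's lemma, it tends to infinity unless $\wh q(0)=0$ almost everywhere.

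(i) The set $\{\max|I_1-1|<1/(12N)\}$ is open and nonempty. Every CLS estimator satisfies $\av{\wh q^{\,2}I_1}\le\av{I_1}$. On this set, we thus have $\av{(\wh q-1)^2}\le1/(4N)$, and so $\wh q(0)\ge1/2$ for all $m$ and $\rho_1$. The argument above then applies to the infimum of the losses.

(ii) Changing the signs of the cosines shows that an estimator with bounded risk vanishes almost everywhere at the four real frequencies. But for an element of $\Theta_{m_1}$, these four values sum to $4$.
\end{proof}

\subsection{Proofs of the minimax results}

Let $m\ne\emptyset$, let $r$ be the largest norm of a point of $m$, and put $k=\max(1,\lfloor r/5\rfloor)$. Then $d_m/900\le k^2\le N$. Write $x=2\pi\omega/p$, and let
\[
F_k(x)=\prod_{i=1}^2\Big(\frac{\sin(kx_i/2)}{k\sin(x_i/2)}\Big)^2
\]
be the Fej\'er kernel. It has degree $k-1$ in each variable, nonnegative Fourier coefficients and mean $k^{-2}$. Its translates by the grid $\mathcal G=(2\pi/k)\{0,\dots,k-1\}^2$ sum to one, and at every point one of them is at least $1/L$.

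For $y\in\mathcal G$ and an integer $1\le h\le k$, put
\[
\phi_y(x)=\tfrac12\cos((2k-1)x_1)\,[F_k(x-y)+F_k(x+y)],\qquad q_0=\tfrac12(1+h^2F_h).
\]
For $\delta\le1/2$ and $\beta\in[-\delta,\delta]^{\mathcal G}$, let $q_\beta=q_0(1+\sum_y\beta_y\phi_y)$. The functions $q_0\phi_y$ are even, and their Fourier coefficients are supported in $m$. Moreover, $\sum_y|\phi_y|\le1$. So $q_\beta$ corresponds to an element of $\Theta_m^+$, and $\max q_\beta\le3h^2/2$.

By Cauchy--Schwarz, $\av{(\sum_yw_y\phi_y)^2}\le\sum_yw_y^2\av{|\phi_y|}\le|w|^2/k^2$ for all $w$. The Fisher information matrix of $\beta$ therefore has norm at most $2nN/k^2$. Give the $\beta_y$ independent priors with density $\delta^{-1}\cos^2(\pi\beta_y/2\delta)$, whose information is $\pi^2/\delta^2$. The van Trees inequality \cite{GL}, applied to the affine functional $q_\beta(\omega)$, bounds the Bayes risk of any estimator:
\[
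\E\big(\wh q(\omega)-q_\beta(\omega)\big)^2\ge\frac{q_0(\omega)^2\sum_y\phi_y(\omega)^2}{2nN/k^2+\pi^2/\delta^2}.
\]
We have $\sum_y\phi_y^2\ge\cos^2((2k-1)x_1)/L$. Since $q_0^2$ has nonnegative Fourier coefficients, $\av{q_0^2\cos^2((2k-1)x_1)}\ge\av{q_0^2}/2\ge h^2/18$. Hence
\begin{equation}\label{vt}
\inf_{\wh\theta}\sup_\beta\E\|\wh\theta-\theta\|_F^2\ge\frac{h^2}L\Big(\delta^2\wedge\frac{d_m}{nN}\Big).
\end{equation}
When $h=1$, we have $1/2\le q_\beta\le3/2$. In that case, $l(\wh\theta,\theta)\ge\frac23\sigma^2\|\wh\theta-\theta\|_F^2$ and $l(0,\theta)\le2\sigma^2\delta^2$.

\begin{proof}[Proof of Proposition \ref{sparse}]
Apply (\ref{vt}) with $\delta=1/2$. Take $h=1$ for the first bound and $h=k\wedge\lfloor\sqrt{\rho/2}\rfloor$ for the second. For the upper bounds, let $\theta\in\Theta^+_{m,\rho}$. The Fourier coefficients of the positive function $q$ are bounded by $\av q=1$, so $\max q\le\rho\wedge(2d_m+1)$. It remains to apply Theorem \ref{main} and Corollary \ref{frob}.
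\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
Fix $i\geq1$, and take $m=m_i$, $h=1$ and $\delta^2=\min(\alpha_i^2/(2\sigma^2),1/4)$. The corresponding parameters lie in $\Theta^+_{m_i}$ and satisfy $l(0,\theta)\le\alpha_i^2$. They thus belong to $\mathrm{Ell}(\alpha)$, and (\ref{vt}) gives the lower bound.

For the upper bound, let $i$ be the largest index such that $\sigma^2d_{m_i}/(nN)\le\alpha_i^2$, with $i=0$ if there is none. Then $\sigma^2(d_{m_i}+1)/(nN)\le2r(\alpha)$, and $m_i\in\cM$ by assumption. If $m_i$ is the full model, its bias is zero. Otherwise its bias on $\mathrm{Ell}(\alpha)$ is at most $\alpha_{i+1}^2$, which is at most $r(\alpha)$ by the maximality of $i$. Theorem \ref{main} concludes.
\end{proof}

\end{document}
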